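\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Int}{\operatorname{Int}}

\title[Oriented versus standard shadowing]{Oriented versus standard shadowing: a short proof that they differ on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jain, Oprocha and Rego showed that every closed oriented surface carries $C^\infty$ flows that have the oriented shadowing property and lack the standard one, and that these flows are $C^0$-dense among flows with a singularity. We give a short proof of their theorem. We slow down a structurally stable flow near one point of an orbit running from a source to a sink, and we control the pseudo-orbits of the new flow with a single family of trapping cones. The argument needs no count of jumps and no gluing of flows. It also gives smooth examples on every closed manifold of dimension at least two.
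\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has the shadowing property when each of its sufficiently accurate approximate trajectories stays near a true one. For a flow, the true orbit has to be allowed its own clock, and the property depends on which clocks are admitted. \emph{Oriented} shadowing admits every element of
\[
\Rep=\{h\colon\R\to\R: h\text{ is an increasing homeomorphism},\ h(0)=0\},
\]
while \emph{standard} shadowing with accuracy $\eps$ admits only those of
\[
\Rep(\eps)=\{h\in\Rep: |h(t)-h(t')-(t-t')|\le\eps|t-t'|\text{ for all }t,t'\}.
\]

Komuro \cite{Ko} showed that the choice is immaterial for flows without singularities, and asked whether it ever matters. Tikhomirov \cite{Ti} showed that it does, by means of a $C^1$ vector field on $\mathbb S^2\times\mathbb S^2$. On closed surfaces, Murakami \cite{Mu} proved that the two properties agree if the nonwandering set is a finite union of singularities and periodic orbits. Jain, Oprocha and Rego then found smooth counterexamples on surfaces. Our aim is a short proof of their result \cite[Theorem~A]{JOR}.

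\begin{mainthm}[Jain--Oprocha--Rego]\label{thm:A}
Every closed oriented Riemannian surface $M$ carries a $C^\infty$ flow that has the oriented shadowing property and does not have the standard shadowing property. Furthermore, every continuous vector field on $M$ with a zero is a uniform limit of generators of such flows. In particular, these flows are $C^0$-dense among the $C^1$ flows on $M$ with a singularity.
\end{mainthm}

The mechanism behind the examples is that of \cite{JOR}. One multiplies a vector field by a function vanishing on two convergent sequences whose limits lie on a common orbit. The orbits issuing from the first sequence pass the second one in very different times. We keep this arrangement, together with the rule for selecting a tracing orbit, and replace the proofs.

Most of the work in \cite{JOR} goes into oriented shadowing. There, an explicit multiplier is built on a disc, the number of steps in a slow passage is bounded by $C/\sqrt\delta$, and a reparametrization is assembled from the successive visits to neighbourhoods of the singularities and of a periodic boundary orbit. The disc is then glued into the surface, and density requires a relative form of Peixoto's theorem.

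We use instead the following observation. A thin cone around an orbit, opening in the direction of the flow, remains a trapping region after the slowdown as long as its boundary contains none of the new singularities. These are countable, so almost every position of the vertex will do. The cones prevent pseudo-orbits from drifting sideways, from moving backwards and from returning, whatever the rate at which the multiplier vanishes. The reparametrization is then obtained from a running supremum. Since the multiplier needs no formula, we can apply it directly to a structurally stable field on $M$, and nothing has to be glued.

That trapping regions confine pseudo-orbits is a basic principle of Conley's theory \cite{Co}. Treating separately the pseudo-orbits that avoid a distinguished connection and those that follow it is a device used in \cite{PT,Ti}. Apart from textbook facts, the proof of Theorem~\ref{thm:A} relies only on the theorems of Peixoto and Pilyugin recalled in Section~\ref{sec:prelim}, both of which are also used in \cite{JOR}.

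The construction does not depend on the dimension, which gives a second result.

\begin{mainthm}\label{thm:B}
Every closed manifold of dimension at least two carries a $C^\infty$ flow that has the oriented shadowing property and does not have the standard shadowing property.
\end{mainthm}

This answers the existence part of \cite[Question~2]{JOR}. We reduce the density part to the $C^0$-density of structurally stable vector fields, announced by de~Oliveira \cite{dO}.

Section~\ref{sec:prelim} contains the definitions and the quoted results. Theorem~\ref{thm:A} is proved in Section~\ref{sec:main}. Section~\ref{sec:higher}, which is not needed for that proof, deals with higher dimensions.

\section{Preliminaries}\label{sec:prelim}

In what follows, $M$ is a closed Riemannian manifold of dimension $n\ge2$ with distance $d$, and smooth means $C^\infty$. We write $\|X\|=\max_M|X|$ for a vector field $X$.

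Let $\phi$ be a flow on $M$. A \emph{$\delta$-pseudo-orbit} is a sequence $(x_i,t_i)_{i\in\Z}$ with $t_i\ge1$ and $d(\phi_{t_i}(x_i),x_{i+1})\le\delta$. Define $S_i$ by $S_0=0$ and $S_{i+1}=S_i+t_i$. We identify the pseudo-orbit with the curve
\[
\gamma(t)=\phi_{t-S_i}(x_i),\qquad t\in[S_i,S_{i+1}),
\]
and call these orbit segments its \emph{steps}. Subdividing a step does not change $\gamma$, so we may assume that $1\le t_i<2$. A point $z$ \emph{$\eps$-traces} $\gamma$ with $h\in\Rep$ if
\[
d\bigl(\gamma(t),\phi_{h(t)}(z)\bigr)\le\eps\qquad\text{for all }t\in\R.
\]

\begin{definition}
The flow $\phi$, or its generator, has the \emph{oriented shadowing property} if for each $\eps>0$ there is $\delta>0$ such that each $\delta$-pseudo-orbit is $\eps$-traced by some point with some $h\in\Rep$. It has the \emph{standard shadowing property} if, in addition, $h$ can be taken in $\Rep(\eps)$.
\end{definition}

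Structural stability is always meant in the $C^1$ sense. It is an open condition, so a structurally stable field is a $C^1$ limit of smooth structurally stable fields.

\begin{theorem}[Peixoto {\cite{Pe}}, see {\cite[Chapter~4]{PdM}}]\label{thm:peixoto}
On a closed orientable surface, structurally stable vector fields are dense in the space of $C^1$ vector fields with the $C^1$ topology.
\end{theorem}

\begin{theorem}[Pilyugin {\cite{Pi}}]\label{thm:pilyugin}
A structurally stable vector field on a closed manifold has the standard shadowing property, and hence the oriented one.
\end{theorem}

Pilyugin works with curves satisfying $d(\gamma(t+r),\phi_r(\gamma(t)))\le\delta'$ for $|r|\le1$. A $\delta$-pseudo-orbit of a $C^1$ field is such a curve, with $\delta'$ a fixed multiple of $\delta$.

We also need some elementary facts about a hyperbolic sink $\omega$ of a $C^1$ vector field with flow $\psi$; see \cite[Chapter~2]{PdM}. The point $\omega$ has arbitrarily small open neighbourhoods $D$ with $\psi_t(\overline D)\subset D$ for all $t>0$. Its basin is open, and $\psi_t\to\omega$ uniformly on compact subsets of the basin. A given point of the basin lies in the basin of a hyperbolic sink for every sufficiently $C^1$-close field. The same holds for sources with time reversed.

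We call $p$ a \emph{connecting point} of a vector field if its orbit tends to a hyperbolic source in the past and to a hyperbolic sink in the future. By the above, $p$ remains a connecting point under $C^1$-small perturbations.

\section{Separating Oriented from Standard Shadowing}\label{sec:main}

Theorem~\ref{thm:A} will follow quickly from Theorem~\ref{thm:slow} below, whose proof has four parts.

\begin{enumerate}
\item \textbf{The slowdown.} We place two sequences of singularities in a tube of orbits joining a source to a sink.
\item \textbf{Failure of standard shadowing.} A pseudo-orbit with one jump can spend any large time passing the second sequence. The orbits able to trace it offer only a sparse set of times.
\item \textbf{Trapping cones.} In the limit of small jumps, a pseudo-orbit that enters the tube moves monotonically along one line of it.
\item \textbf{Oriented shadowing.} The part of the line that it covers is close to a complete orbit, and this orbit traces it.
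\end{enumerate}

\begin{theorem}\label{thm:slow}
Let $Y$ be a smooth vector field on $M$ with the oriented shadowing property, and let $U$ be an open neighbourhood of a connecting point $p$ of $Y$. Then there is a smooth function $\rho\colon M\to[0,1]$, equal to $1$ outside $U$, such that $Z=\rho Y$ has the oriented shadowing property and does not have the standard shadowing property.
\end{theorem}

\begin{proof}
Let $\psi$ be the flow of $Y$, and let $\alpha$ and $\omega$ be the source and the sink joined by the orbit of $p$.

\medskip
\noindent\textit{The tube.}
Let $I$ be the closed unit ball of $\R^{n-1}$; for a surface, $I=[-1,1]$. Take a smooth embedding $c\colon I\to U$, transverse to $Y$, with $c(0)=p$. If $c(I)$ is small, it lies in the basins of both $\alpha$ and $\omega$ and meets each orbit at most once. Indeed, late returns are excluded by the uniform convergence to $\omega$, and returns in bounded time by the fact that $p$ is not periodic.

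Fix an increasing diffeomorphism $\theta\colon(0,3)\to\R$ with $\theta(1)$ and $\theta(2)$ so close to $0$ that $\psi_{\theta(j)}(c(I))\subset U$ for $j=1,2$. Define $\Phi\colon[0,3]\times I\to M$ by
\[
\Phi(0,s)=\alpha,\qquad \Phi(u,s)=\psi_{\theta(u)}(c(s))\quad(0<u<3),\qquad \Phi(3,s)=\omega .
\]
The convergence to $\alpha$ and $\omega$ is uniform on $c(I)$, so $\Phi$ is continuous, hence uniformly continuous. It is injective on $(0,3)\times I$, and it maps $(0,3)\times\Int I$ diffeomorphically onto an open set $G$. In these coordinates $Y$ is a positive multiple of $\partial/\partial u$.

\medskip
\noindent\textit{The function $\rho$.}
Recall that if $E$ is a compact subset of an open set $W$, then some smooth function $M\to[0,1]$ vanishes exactly on $E$ and equals $1$ outside a compact subset of $W$.

Let $B\subset\Int I$ consist of $0$ and a sequence of nonzero points tending to $0$. Take such a function $\rho_2$ for $E=\Phi(\{2\}\times B)$ and $W=U\cap G$. For $s\in I\setminus B$, let $\tau(s)$ be the time that the flow of $\rho_2Y$ needs to go from $\Phi(\frac32,s)$ to $\Phi(\frac52,s)$. The orbit of $\Phi(\frac32,0)$ never gets past $\Phi(2,0)$, so continuity of the flow gives $\tau(s)\to\infty$ as $s\to0$. We can therefore choose points $a_m\in\Int I\setminus B$, $m\ge1$, with
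\begin{equation}\label{eq:sparse}
a_m\to0\qquad\text{and}\qquad\tau(a_{m+1})\ge5\,\tau(a_m).
\end{equation}
Put $A=\{0,a_1,a_2,\dots\}$, so that $A\cap B=\{0\}$. Take a function $\rho_1$ as above for $E=\Phi(\{1\}\times A)$ and $W=U\cap\Phi((0,\frac32)\times\Int I)$.

Let $\rho=\rho_1\rho_2$, and let $\phi$ be the flow of $Z=\rho Y$. The zero set of $\rho$ is the countable compact set
\[
\Sigma=\Phi(\{1\}\times A)\cup\Phi(\{2\}\times B).
\]
It lies in the interior of the compact set $K=\operatorname{supp}(1-\rho)\subset U\cap G$. The points of $\Sigma$ cut each line $\Phi((0,3)\times\{s\})$ into at most three open arcs. Each arc is a complete orbit of $\phi$, along which $u$ increases strictly. Since $\rho_1=1$ for $u\ge\frac32$, the crossing time $\tau(s)$ is the same for $Z$ as for $\rho_2Y$. See Figure~\ref{fig:tube}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.8cm,y=1.5cm]
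\fill[gray!25] (0.55,0)--(3,0.42)--(3,-0.42)--cycle;
\draw (0,-1) rectangle (3,1);
\draw[very thick] (0,-1)--(0,1) (3,-1)--(3,1);
\draw[dashed] (0,0)--(3,0);
\draw (1,0.6)--(3,0.6);
\draw[->] (1,0.6)--(1.55,0.6);
\draw (0,0.8)--(2,0.8);
\draw[->] (0,0.8)--(0.55,0.8);
\foreach \s in {0,0.055,0.12,0.27,0.6} \fill (1,\s) circle (1.2pt);
\foreach \s in {0,0.08,0.18,0.4,0.8} \fill (2,\s) circle (1.2pt);
\node[left] at (0,0) {$\alpha$};
\node[right] at (3,0) {$\omega$};
\node at (1,-0.65) {$\{1\}\times A$};
\node at (2,-0.65) {$\{2\}\times B$};
\foreach \u in {0,1,2,3} \node[below] at (\u,-1) {$\u$};
\end{tikzpicture}
\caption{The tube, the new singularities and a trapping cone. The map $\Phi$ collapses the left and right sides to $\alpha$ and $\omega$.}
\label{fig:tube}
\end{figure}

\begin{claim}\label{cl:standard}
The flow $\phi$ does not have the standard shadowing property.
\end{claim}

\begin{proof}
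The points $x=\Phi(\frac32,0)$ and $y=\Phi(\frac52,0)$ are regular. By the flow box theorem there is $\eps\in(0,\frac14)$ such that every point within $\eps$ of $x$ has the form $\phi_r(\Phi(\frac32,s))$ with $|r|\le1$, and likewise for $y$ and $\frac52$. We also require that $\eps<d(\alpha,\Phi([1,\frac32]\times\{0\}))$. For $T\ge8$ consider the pseudo-orbit
\[
\gamma_T(t)=\begin{cases}\phi_t(x),&t<T/2,\\ \phi_{t-T}(y),&t\ge T/2.\end{cases}
\]
Its only jump goes from $\phi_{T/2}(x)$ to $\phi_{-T/2}(y)$, and both points tend to $\Phi(2,0)$ as $T\to\infty$. If $\phi$ had standard shadowing, then for every large $T$ some point $z$ would $\eps$-trace $\gamma_T$ with some $h\in\Rep(\eps)$.

Tracing at the times $0$ and $T$ gives
\[
z=\phi_r(\Phi(\tfrac32,s)),\qquad \phi_{h(T)}(z)=\phi_{r'}(\Phi(\tfrac52,s')),\qquad |r|,|r'|\le1 .
\]
Hence $s'=s\notin B$ and $|\tau(s)-h(T)|\le2$. The backward orbit of $z$ stays within $\eps$ of $\Phi([1,\frac32]\times\{0\})$, so it does not tend to $\alpha$. This forces $s\in A$, and thus $s=a_m$ for some $m$. Consequently
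\[
|\tau(a_m)-T|\le2+T/4\le T/2 .
\]
For $T=3\tau(a_j)$ with $j$ large, we obtain $\frac32\tau(a_j)\le\tau(a_m)\le\frac92\tau(a_j)$, which contradicts \eqref{eq:sparse}.
\end{proof}

\begin{claim}\label{cl:cones}
Let $\gamma_k$ be $\delta_k$-pseudo-orbits of $\phi$ with $\delta_k\to0$. Suppose that $r_k\le r_k'$, $\gamma_k(r_k)\to x$ and $\gamma_k(r'_k)\to y$. Let $s\in\Int I$.
\begin{enumerate}
\item[(i)] If $x=\Phi(u,s)$ with $u>0$, then $y\in\Phi([u,3]\times\{s\})$.
\item[(ii)] If $y=\Phi(u,s)$ with $u<3$, then $x\in\Phi([0,u]\times\{s\})$.
\end{enumerate}
\end{claim}

\begin{proof}
We prove (i). The proof of (ii) is the same, with time reversed and $\alpha$ in place of $\omega$. For $0<\lambda<(1-|s|)/3$ and $0<v<u$, consider the cone
\[
C=\{(u',s')\in[0,3]\times I:\ |s'-s|<\lambda(u'-v)\}.
\]
For fixed $\lambda$, the lateral boundaries $\{|s'-s|=\lambda(u'-v)\}$ belonging to different $v$ are disjoint. So for all but countably many $v$, the lateral boundary misses the countable set $\Phi^{-1}(\Sigma)$. Take such a $v$. Take also an open neighbourhood $D$ of $\omega$ with $\overline D\cap K=\emptyset$ and $\psi_t(\overline D)\subset D$ for $t>0$.

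The set $N=D\cup\Phi(C)$ is an open neighbourhood of $x$, its closure is $\overline D\cup\Phi(\overline C)$, and
\begin{equation}\label{eq:trap}
\phi_t(\overline N)\subset N\qquad\text{for all }t>0 .
\end{equation}
Indeed, $\phi_t=\psi_t$ on $\overline D$ for $t\geq0$. A point of $\Phi(\overline C)\setminus\{\omega\}$ moves with $s'$ constant and $u'$ nondecreasing, and $u'$ increases strictly if the point is on the lateral boundary.

Let $Q\subset N$ be a compact neighbourhood of $x$. By \eqref{eq:trap}, the compact set
\[
L=\phi_{[0,2]}(Q)\cup\phi_{[1,2]}(\overline N)
\]
lies in $N$. For large $k$ we have $\gamma_k(r_k)\in Q$ and $\delta_k<d(L,M\setminus N)$. The step of $\gamma_k$ containing the time $r_k$ then ends in $L$. The next step therefore starts in $N$, stays in $N$ and ends in $L$, and so on. Thus $\gamma_k(t)\in N$ for all $t\ge r_k$, and $y\in\overline N$. Letting $\lambda\to0$ and $v\to u$, and shrinking $D$ to $\omega$, we obtain (i).
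\end{proof}

\begin{claim}\label{cl:oriented}
The flow $\phi$ has the oriented shadowing property.
\end{claim}

\begin{proof}
Otherwise there are $\eps>0$ and $\delta_k$-pseudo-orbits $\gamma_k$, with $\delta_k\to0$, none of which is $\eps$-traced. We may assume that $\eps<d(\Sigma,M\setminus K)$. Below, $o(1)$ denotes a quantity that tends to $0$ as $k\to\infty$, uniformly in the time variables.

If $\gamma_k$ avoids $K$, it is a pseudo-orbit of $\psi$ as well. For large $k$ it is then $\eps$-traced, for $\psi$, by a point $z$, and the $\psi$-orbit of $z$ misses $\Sigma$. But then $\psi_t(z)=\phi_{\ell(t)}(z)$, where $\ell(t)=\int_0^t dr/\rho(\psi_r(z))$ defines an element of $\Rep$. So $z$ also $\eps$-traces $\gamma_k$ for $\phi$, which is excluded. Hence $\gamma_k$ meets $K$ for all large $k$. Passing to a subsequence, we find times $r_k^0$ with $\gamma_k(r_k^0)\to\Phi(u_0,s_0)\in K$.

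\smallskip
\noindent\textit{Reduction to one variable.}
The set $\Gamma=\Phi([0,3]\times\{s_0\})$ is an arc. By Tietze's theorem there is a continuous $F\colon M\to[0,3]$ with $F(\Phi(u,s_0))=u$ for all $u$. Put $f_k=F\circ\gamma_k$. Then
\begin{gather}
d\bigl(\gamma_k(t),\Phi(f_k(t),s_0)\bigr)=o(1),\label{eq:near}\\
f_k(t)\le f_k(t')+o(1)\qquad\text{for }t\le t'.\label{eq:mono}
\end{gather}
To see this, note that every limit point of every sequence $\gamma_k(r_k)$ lies on $\Gamma$. This follows from Claim~\ref{cl:cones}, applied along a subsequence on which $r_k\ge r_k^0$ or $r_k\le r_k^0$. The continuous function $x\mapsto d(x,\Phi(F(x),s_0))$ vanishes on $\Gamma$, so \eqref{eq:near} holds. If \eqref{eq:mono} failed, then along a subsequence there would be times $r_k\le r'_k$ with $\gamma_k(r_k)\to\Phi(u,s_0)$, $\gamma_k(r'_k)\to\Phi(u',s_0)$ and $u>u'$. This contradicts Claim~\ref{cl:cones}(i).

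The function $f_k$ is continuous on each step, and its jumps are $o(1)$. On each step, add to it the affine function going from $0$ to the value of the next jump. This gives a continuous function $\tilde f_k=f_k+o(1)$. The function
\[
g_k(t)=\sup_{t'\le t}\tilde f_k(t')
\]
is bounded, continuous and nondecreasing, and $g_k=f_k+o(1)$ by \eqref{eq:mono}. Passing to a subsequence, we may assume that $g_k(\pm\infty)\to u_\pm$, where $0\le u_-\le u_+\le3$.

\smallskip
\noindent\textit{The tracing orbit.}
By \eqref{eq:near}, a sufficiently late step of $\gamma_k$ lies within $o(1)$ of the point $\Phi(u_+,s_0)$. Steps are orbit segments of duration at least one, so this point is a singularity of $\phi$. The same holds for $\Phi(u_-,s_0)$. In particular, $u_\pm\in\{0,1,2,3\}$. If $u_-=u_+$, then by \eqref{eq:near} this singularity $\eps$-traces $\gamma_k$ for large $k$. Hence $u_-<u_+$.

There are points $s$ arbitrarily close to $s_0$ for which $\Phi((u_-,u_+)\times\{s\})$ is one complete orbit of $\phi$:
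\begin{itemize}
\item if $u_+=u_-+1$, take $s=s_0$;
\item if $(u_-,u_+)=(0,3)$, take $s\notin A\cup B$;
\item if $(u_-,u_+)=(1,3)$, then $s_0\in A$; take $s\in A\setminus B$, which is dense in $A$;
\item if $(u_-,u_+)=(0,2)$, then $s_0\in B$; take $s\in B\setminus A$, which is dense in $B$.
\end{itemize}
Fix such an $s$ with $d(\Phi(u,s),\Phi(u,s_0))\le\eps/2$ for all $u\in[0,3]$.

\smallskip
\noindent\textit{The reparametrization.}
The function $g_k(t)+\frac1k\arctan t$ is an increasing homeomorphism of $\R$ onto an open interval whose ends tend to $u_-$ and $u_+$. Composing it with an affine map, we get an increasing homeomorphism $H_k\colon\R\to(u_-,u_+)$ with $H_k=f_k+o(1)$. The curve $t\mapsto\Phi(H_k(t),s)$ runs through a complete orbit of $\phi$ in the positive direction. It therefore equals $\phi_{h_k(t)}(z_k)$, where $z_k=\Phi(H_k(0),s)$ and $h_k\in\Rep$. By \eqref{eq:near} and the uniform continuity of $\Phi$,
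\[
d\bigl(\gamma_k(t),\phi_{h_k(t)}(z_k)\bigr)\le\eps/2+o(1).
\]
So $\gamma_k$ is $\eps$-traced for large $k$, a contradiction.
\end{proof}

Claims~\ref{cl:standard} and~\ref{cl:oriented} together prove the theorem.
\end{proof}

To apply Theorem~\ref{thm:slow}, it remains to create a connecting point in a region where the vector field is small.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X$ be a continuous vector field on $M$ with a zero $\sigma$, and let $\eta>0$. Take a smooth field $X_0$ with $\|X_0-X\|<\eta$. Then $|X_0|<\eta$ on some open neighbourhood $U$ of $\sigma$, which we identify with $\R\times\R^{n-1}$ by a chart (here $n=2$). The field
\[
V(x,y)=(1-x^2,\,-xy)
\]
has a hyperbolic source at $(-1,0)$ and a hyperbolic sink at $(1,0)$, and they are joined by the orbit of $p=(0,0)$. Let $\beta\colon M\to[0,1]$ be smooth, compactly supported in $U$, and equal to $1$ on the coordinate ball of radius $2$ about $p$. For small $\mu>0$, the field
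\[
X_1=(1-\beta)X_0+\mu\beta V
\]
satisfies $|X_1|<\eta$ on $U$. It equals $X_0$ outside $U$ and has $p$ as a connecting point.

By Theorem~\ref{thm:peixoto}, there is a smooth structurally stable field $Y$ so $C^1$-close to $X_1$ that
\begin{equation}\label{eq:Y}
\|Y-X_1\|<\eta\qquad\text{and}\qquad p\text{ is a connecting point of }Y .
\end{equation}
By Theorem~\ref{thm:pilyugin}, $Y$ has oriented shadowing. Theorem~\ref{thm:slow} now gives a smooth field $Z=\rho Y$ with oriented shadowing and without standard shadowing. Outside $U$ we have $|Z-X_0|=|Y-X_1|<\eta$, and on $U$ we have $|Z-X_0|\le|Y|+|X_0|<3\eta$. Hence $\|Z-X\|<4\eta$. Since $Z$ has zeros, this proves the density assertions. Existence follows by taking $X=0$.
\end{proof}

As in \cite{JOR}, the Poincar\'e--Hopf theorem gives the following consequence.

\begin{corollary}
On a closed oriented surface with $\chi(M)\ne0$, the $C^\infty$ flows with oriented shadowing and without standard shadowing are $C^0$-dense among all $C^1$ flows.
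\end{corollary}

\section{Higher Dimensions and Further Directions}\label{sec:higher}

Theorem~\ref{thm:slow} holds in every dimension $n\ge2$, so we only have to supply suitable fields $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Every closed manifold carries a smooth Morse--Smale gradient field $Y$ \cite{Sm}. Such a field is structurally stable \cite{PS}, so it has oriented shadowing by Theorem~\ref{thm:pilyugin}. Each orbit tends to one of finitely many hyperbolic zeros in each direction of time. The stable manifolds of zeros other than sinks, and the unstable manifolds of zeros other than sources, have measure zero. Thus almost every point is a connecting point, and Theorem~\ref{thm:slow} applies.
\end{proof}

For density, Peixoto's theorem can be replaced by a $C^0$ statement. We use the fact that a $C^1$ vector field is structurally stable if and only if it satisfies Axiom~A and the strong transversality condition \cite{Ro,Ha}.

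\begin{proposition}\label{prop:dense}
Suppose that structurally stable vector fields are $C^0$-dense among the $C^1$ vector fields on $M$. Then all the conclusions of Theorem~\ref{thm:A} hold on $M$.
\end{proposition}

\begin{proof}
Construct $X_1$ as in the proof of Theorem~\ref{thm:A}. It is enough to find a smooth structurally stable $Y$ satisfying \eqref{eq:Y}. Let $D^\pm$ be the closed coordinate balls of radius $\frac12$ about $(\pm1,0)$. Away from the centres, the radial component of $X_1=\mu V$ is negative on $D^+$ and positive on $D^-$.

Take a smooth structurally stable $Y_0$ with $\|Y_0-X_1\|<\eta$. If it is sufficiently $C^0$-close to $X_1$, its radial components have these same signs at radii between $\frac14$ and $\frac12$, and its orbit through $p$ passes from $D^-$ to $D^+$. Let $\beta_0\colon M\to[0,1]$ be smooth, supported in $\Int(D^-\cup D^+)$, and equal to $1$ on the concentric balls of radius $\frac14$. Put $Y=(1-\beta_0)Y_0+\beta_0X_1$. The centres are a hyperbolic source and a hyperbolic sink of $Y$, with basins containing $D^-$ and $D^+$ respectively. So \eqref{eq:Y} holds.

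For both $Y_0$ and $Y$, a forward orbit can neither leave $D^+$ nor enter $D^-$. The two fields therefore have the same orbit segments with both ends outside the balls. Hence the nonwandering set of $Y$ consists of the two centres and the basic sets of $Y_0$ outside the balls, and $Y$ satisfies Axiom~A. The two fields agree near the closure of any orbit that avoids the balls, so stable and unstable manifolds remain transverse along it. Any other orbit of $Y$ lies in one of the two open basins, where transversality is automatic. Thus $Y$ is structurally stable.
\end{proof}

De~Oliveira \cite{dO} announced that the hypothesis of Proposition~\ref{prop:dense} holds on every closed manifold; his note defers the details of the proof. With that theorem, the proposition answers \cite[Question~2]{JOR} in full. Theorems~\ref{thm:A} and~\ref{thm:B} do not depend on it.

The flows constructed here have infinitely many singularities. Tikhomirov's example in dimension four has a finite nonwandering set, which Murakami's theorem rules out on surfaces. Our method says nothing about the dimension in between.

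\begin{question}
Is there a flow on a closed three-dimensional manifold that has a finite nonwandering set and the oriented shadowing property, but not the standard one?
\end{question}

\end{document}
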